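\documentclass[reqno]{amsart}
\usepackage{amssymb}

\renewcommand{\thesubsection}{\arabic{section}\Alph{subsection}}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{eg}[equation]{Example}
\newtheorem{assumps}[equation]{Assumptions}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\aG}{\mathbf{G}}
\newcommand{\aH}{\mathbf{H}}
\newcommand{\aM}{\mathbf{M}}
\newcommand{\aA}{\mathbf{A}}
\newcommand{\aB}{\mathbf{B}}
\newcommand{\aC}{\mathbf{C}}
\newcommand{\aT}{\mathbf{T}}
\newcommand{\aU}{\mathbf{U}}
\newcommand{\aY}{\mathbf{Y}}
\newcommand{\aZ}{\mathbf{Z}}
\newcommand{\aSL}{\mathbf{SL}}
\newcommand{\aSU}{\mathbf{SU}}
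\newcommand{\aSO}{\mathbf{SO}}
\newcommand{\aSp}{\mathbf{Sp}}
\newcommand{\res}[1]{\mathbf{R}_{#1}\,}
\newcommand{\lie}{\mathfrak{g}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ints}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Fbar}{\overline{F}}
\newcommand{\pcase}[1]{\medskip\noindent\emph{#1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}

\begin{document}

\title[Minimal isotropic groups of higher rank]{Minimal isotropic groups of higher rank\\ over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We look for the smallest members of two related classes of groups:
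\begin{enumerate}
\item[(A)] nonuniform arithmetic lattices of higher rank in positive characteristic, and
\item[(B)] isotropic simple algebraic groups over an arbitrary field that have rank $\ge 2$ at each of finitely many places.
\end{enumerate}
Chernousov, Lifschitz and Morris \cite{CLM} treated (B) for archimedean places of number fields, and proved that the minimal groups are quasisplit. We remove both restrictions. Their conclusion remains true over every field of characteristic $\ne 2$. In characteristic~$2$ it is false, even for global fields, and exactly two new families appear. Our result on (A) is a consequence, and is deduced in \S\ref{justify}.

\subsection{Lattices in positive characteristic}\label{IntroLatt}

\begin{defn}
Let $F$ be a global field of characteristic $p>0$, let $\Sigma$ be a finite set of places, and let $\ints_\Sigma$ be the ring of $\Sigma$-integers. Suppose $\aG$ is an isotropic, almost simple $F$-group with $\sum_{v\in\Sigma}\rank_{F_v}\aG\ge2$. We call any group commensurable with $\aG(\ints_\Sigma)$ a \emph{nonuniform arithmetic lattice of higher rank} in characteristic~$p$.
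\end{defn}

\begin{eg}\label{ThreeEg}
Three such lattices are
$$\SL_2\bigl(\FF_p[t,t^{-1}]\bigr),\qquad \SL_3\bigl(\FF_p[t]\bigr),\qquad \SU_3\bigl(\FF_p[t,t^{-1}]\bigr).$$
The last is defined by the involution $\bar t=t^{-1}$ and the form $\bar x_1y_3+\bar x_2y_2+\bar x_3y_1$.
\end{eg}

\begin{eg}\label{SU4Eg}
Let
\begin{itemize}
\item $K$ be a global field of characteristic $2$, with a place $w$,
\item $L$ be a separable quadratic extension of $K$ in which $w$ does not split,
\item $\ints_L$ be the ring of elements of $L$ that are integral away from $w$, and
\item $h$ be a nondegenerate Hermitian form on $L^4$, of Witt index $1$ over $K$ and of Witt index $2$ over $K_w$.
\end{itemize}
Then $\SU_4(\ints_L,h)$ is a nonuniform arithmetic lattice of higher rank.
\end{eg}

In real Lie groups, infinitely many commensurability classes of nonuniform lattices of higher rank are almost minimal \cite[\S1B]{CLM}. In odd characteristic, three groups serve as base cases for all the others.

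\begin{thm}\label{LattThm}
Let $\Gamma$ be a nonuniform arithmetic lattice of higher rank in characteristic~$p$. If $p$ is odd, then $\Gamma$ contains a copy of a finite-index subgroup of one of the three groups of Example~\ref{ThreeEg}. If $p=2$, the same holds once the groups of Example~\ref{SU4Eg} are added to the list.
\end{thm}

\subsection{Simple algebraic groups}\label{IntroAlg}

\begin{notation}
From now on, $F$ is any field, and $S$ is a nonempty finite set of \emph{places} of~$F$, that is, of equivalence classes of nontrivial absolute values. The completions are denoted by $F_v$. Subgroups are closed and smooth, and ``almost simple'' means almost $F$-simple. We write $\aG\approx\aG'$ if $\aG$ and $\aG'$ have the same simply connected cover, and $\mathbf R_{K/F}$ for Weil restriction.
\end{notation}

\begin{defn}
An $F$-group $\aG$ is \emph{$S$-large} if it is isotropic and almost simple, and $\rank_{F_v}\aG\ge2$ for all $v\in S$. It is \emph{minimal} if, in addition, none of its proper $F$-subgroups is $S$-large.
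\end{defn}

\begin{thm}\label{QSThm}
If $\chr F\ne2$, then every $S$-large $F$-group has an $S$-large $F$-subgroup that is quasisplit over~$F$.
\end{thm}

This follows from our main theorem, which holds in all characteristics.

\begin{thm}\label{MainThm}
If $\aG$ is minimal, then one of the following holds, where $K$ is a finite separable extension of $F$, and $L$ is a separable quadratic extension of~$K$.
\begin{enumerate}
\item[(i)] $\aG\approx\aSL_3$.
\item[(ii)] $\aG\approx\aSp_4$, and no separable quadratic field extension of $F$ splits at every $v\in S$.
\item[(iii)] $\aG\approx\res{K/F}\aSL_2$.
\item[(iv)] $\aG\approx\res{K/F}\aSU_3(L,h)$, where $h$ has Witt index $1$.
\item[(v)] $\chr F=2$ and $\aG\approx\res{K/F}\aSU_4(L,h)$, where $h$ has Witt index $1$.
\item[(vi)] $\chr F=2$ and $\aG\approx\res{K/F}\aG_0$, where $\aG_0$ has type $D_4$, only the central vertex of its Tits index is circled, and the $8$-dimensional quadratic form $\varphi_{\aG_0}$ of Definition~\ref{PhiDefn} is anisotropic.
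\end{enumerate}
In \textup{(iv)--(vi)}, $K\otimes_FF_v$ is a field for some $v\in S$. If $F$ is a global field, then \textup{(ii)} and \textup{(vi)} do not occur.
\end{thm}

The groups in (v) and (vi) are not quasisplit, and they cannot be left out.

\begin{thm}\label{ConverseThm}
Each of the six families contains a minimal group, for suitable $F$ and~$S$. In particular:
\begin{enumerate}
\item If $F$ is a global field of characteristic $2$, then for every $S$ there is a minimal group $\aSU_4(L,h)$. Hence the conclusion of Theorem~\ref{QSThm} fails for every such $F$ and~$S$.
\item There is a minimal trialitarian group over a finitely generated field of characteristic $2$, with $S$ consisting of one discrete valuation.
\end{enumerate}
\end{thm}

\begin{rem}\label{SharpRem}
Even over number fields, Theorem~\ref{QSThm} becomes false if the rank $2$ is replaced by any larger number, or if $S$ is allowed to be infinite.
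\end{rem}

\begin{rem}
If $F$ is a number field and $S$ consists of archimedean places, then $[K:F]\le2$ in (iv), and we recover \cite[Thm.~3.4]{CLM}. A special case is due to Margulis and Raghunathan; see \cite[\S1C]{CLM}. Ondrus \cite{Ondrus} found the minimal \emph{anisotropic} groups, again for archimedean places of number fields. We do not consider anisotropic groups. Also, the minimality in Theorem~\ref{ConverseThm}(1) is a statement about algebraic subgroups; we do not prove its analogue for abstract subgroups of the lattices in Example~\ref{SU4Eg}.
\end{rem}

\begin{rem}
The proof in \cite{CLM} uses the Hasse principle and the short list of Tits indices over number fields, which has no forms of $E_7$ or $E_8$ of rank~$1$. Neither tool is available here. We detect higher rank by the absolute values of the eigenvalues of a single element, and then show that a generic pair of opposite unipotent elements usually lies in a proper reductive subgroup.

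We take from \cite{CLM} the reductions in Lemma~\ref{Reduce}, the subgroup $\aSO_4\subset\aSU_4$, the subgroup of type $A_1^4$ in $D_4$, and the subgroup of type $A_5$ in $E_6$. The orthogonal roots in \S\ref{TubeSect} are classical (see \cite{RRS}). Proposition~\ref{Contact} is suggested by the fact that four generic extremal elements generate a Lie algebra of type $D_4$ \cite{CSUW}. The quadratic covariant in \S\ref{D4Sect} is that of Bhargava's cubes (see \cite{GS}). In our example, $\varphi_{\aG}$ becomes the Pfister form that obstructs inseparable linkage of quaternion algebras \cite{EV,CGV}.
\end{rem}

\subsection*{Outline of the paper}
Section~\ref{justify} derives the other statements of the introduction from the later sections. Section~\ref{PrelimSect} reduces Theorem~\ref{MainThm} to absolutely almost simple groups of $F$-rank $1$ and sets up the approximation arguments. Groups of relative type $A_1$ are treated in \S\ref{TubeSect}, unitary groups in \S\ref{ClassicalSect}, groups of type $D_4$ in \S\ref{D4Sect}, and the remaining groups in \S\ref{ExceptSect}. Section~\ref{Char2Sect} proves that the new families contain minimal groups.

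\section{Justification of the introduction}\label{justify}

\subsection*{Justification of \S\ref{IntroAlg}}
An $S$-large subgroup of least dimension is minimal, and the groups in (i)--(iv) are quasisplit. So Theorem~\ref{MainThm} implies Theorem~\ref{QSThm}.

Groups of type $A_2$ or $A_1\times A_1$ have no proper semisimple subgroup of absolute rank~$2$, so they are minimal whenever they are $S$-large. This gives examples of (i), (iii) and (iv) over~$\mathbb Q$. For (ii), take $F=\mathbb R$ with its usual absolute value. Parts (1) and (2) of Theorem~\ref{ConverseThm} are Corollary~\ref{SU4Exists} and Example~\ref{D4Eg}.

For Remark~\ref{SharpRem}, let $f$ be a quadratic form of dimension $\ge5$ and Witt index $1$ over a number field. The relative root system of $\aSO(f)$ is $A_1$, so an isotropic, almost simple, quasisplit subgroup must be $\approx\res{K/F}\aSL_2$. Lemma~\ref{Weights}, applied to the natural representation, gives $[K:F]\le2$. Such a subgroup has rank $\le2$ at all places, and rank $1$ at infinitely many. On the other hand, $\aSO(f)$ has rank $\ge2$ at almost all places. Moreover, the form
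$$f=x_1x_2+(y_1^2+\dots+y_r^2)-\sqrt2\,(z_1^2+\dots+z_r^2)$$
has Witt index $1$ over $\mathbb Q(\sqrt2)$, and Witt index $r+1$ at one real place.

\subsection*{Justification of \S\ref{IntroLatt}}
If $\aH\to\aG$ is an $F$-homomorphism with finite kernel, then it maps a small enough congruence subgroup of $\aH(\ints_\Sigma)$ injectively into~$\Gamma$. Every isotropic semisimple group has a subgroup $\approx\aSL_2$ \cite[Thm.~7.2]{BT}. If $|\Sigma|\ge2$, then $\ints_\Sigma$ has a nonconstant unit $t$, and we obtain the first group of Example~\ref{ThreeEg}.

So let $\Sigma=\{v\}$. We may assume that $\aG$ is minimal for $S=\Sigma$. In case (i) we obtain the second group. Otherwise $\aG\approx\res{K/F}\aG_0$, with $\aG_0$ one of $\aSL_2$, $\aSU_3$, $\aSU_4$. If $K$ has two or more places above $v$, the preceding paragraph applies over~$K$. Hence we may assume that there is only one, say $w$, and then $\rank_{K_w}\aG_0\ge2$.

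If $w$ does not split in $L$, we are in the situation of Example~\ref{SU4Eg}. If $w$ splits into $w_1$ and $w_2$, choose $u\in L^*$ whose divisor is a nonzero multiple of $w_1-w_2$. Then $t=u/\bar u$ is a nonconstant unit of $\ints_L$ with $\bar t=t^{-1}$. Since $\aG_0$ contains the quasisplit $\aSU_3$ attached to $L/K$, we obtain the third group.

\section{Preliminaries}\label{PrelimSect}

We write $F_s\subset\Fbar$ for a separable and an algebraic closure of $F$, and number simple roots as Bourbaki does. A smooth morphism induces an open map on $F_v$-points. Consequently, weak approximation for $F$ extends to every smooth $F$-rational variety $X$: each nonempty open subset of $\prod_{v\in S}X(F_v)$ contains a Zariski-dense set of $F$-points. Being $S$-large, or minimal, is invariant under central isogenies.

\subsection{Reduction to rank one}

\begin{lem}\label{Reduce}
Suppose $\aG$ is minimal and is not as in \textup{(i)}, \textup{(ii)} or \textup{(iii)}. Then $\aG\approx\res{K/F}\aG_0$, where $\aG_0$ is absolutely almost simple of $K$-rank $1$. The set $S'$ of places of $K$ that are the only place above some $v\in S$ is nonempty, and $\aG_0$ is minimal with respect to~$S'$.
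\end{lem}

\begin{proof}
By \cite[Thm.~7.2]{BT}, the nonmultipliable relative roots of $\aG$ are the roots of a split $F$-subgroup. If $\rank_F\aG\ge2$, this subgroup contains a split group of type $A_2$ or $C_2$, which must equal~$\aG$. Since $\aSp_4\supset\res{K/F}\aSL_2$ for every separable quadratic extension $K$, we get (i) or (ii).

So $\rank_F\aG=1$, and we may assume $\aG=\res{K/F}\aG_0$ with $\aG_0$ absolutely almost simple. For any reductive $K$-subgroup $\aH_0$,
$$\rank_{F_v}\res{K/F}\aH_0=\sum_{w\mid v}\rank_{K_w}\aH_0 .$$
Thus, if $\aH_0$ is isotropic and almost simple, then $\res{K/F}\aH_0$ is $S$-large exactly when $\aH_0$ has rank $\ge2$ at all $w\in S'$. If $S'$ were empty, we could take $\aH_0\approx\aSL_2$ and obtain (iii).
\end{proof}

\begin{assumps}\label{Standing}
For the rest of the paper, $\aG$ is $S$-large and absolutely almost simple, and $\rank_F\aG=1$. Let
\begin{itemize}
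\item $\aA$ be a maximal $F$-split torus, and $\aM=\aC_\aG(\aA)$,
\item $\aU$ and $\aU^-$ be the unipotent radicals of the two proper parabolic subgroups with Levi factor $\aM$,
\item $\lambda\in X_*(\aA)\otimes\mathbb Q$ take the value $1$ on the shortest root of $\aA$ in $\aU$,
\item $\Lie\aG=\bigoplus_{i=-2}^2\lie_i$ be the grading by $\lambda$, and
\item $\aU_{\pm2}$ be the root subgroups with Lie algebras $\lie_{\pm2}$.
\end{itemize}
The \emph{degree} of a root or weight is its value on $\lambda$.
\end{assumps}

By the classification of Tits \cite[Table~II]{Tits}, one of the following holds.
\begin{enumerate}
\item[(a)] $\lie_2=0$.
\item[(b)] $\aG$ is isogenous to a special unitary group of Witt index $1$ in $n\ge3$ variables over a division algebra of degree $d$. It has type ${}^2\!A$, or type $C$ with $d\ge2$, or type $D$ with $d\ge4$.
\item[(c)] $\aG$ has type $D_\ell$ ($\ell\ge4$) or $E_\ell$, and $\lambda$ is the coroot of the highest root. This covers type $D$ with $d=2$, the trialitarian forms, ${}^2\!E_{6,1}^{35}$, $E_{7,1}^{66}$ and $E_{8,1}^{133}$.
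\item[(d)] The index of $\aG$ is $F_{4,1}^{21}$, ${}^2\!E_{6,1}^{29}$, $E_{7,1}^{48}$ or $E_{8,1}^{91}$. Here $\dim\lie_2=7,8,10,14$, respectively.
\end{enumerate}

\begin{lem}\label{Factor}
Let $\aH_1$ be a connected reductive $F$-subgroup that is normalized, but not centralized, by $\aA$. Then $\aH_1$ has exactly one isotropic almost simple factor $\aH$. It contains $\aA$, $\aH_1\cap\aU$ and $\aH_1\cap\aU^-$. In particular, if $\aH_1$ is semisimple and $\aA$ acts nontrivially on each of its simple factors over $F_s$, then $\aH_1$ is isotropic and almost simple.
\end{lem}

\begin{proof}
The reductive group $\aA\aH_1$ has $F$-rank $1$, and $\aA$ is not central in it. So it has exactly one isotropic almost simple factor $\aH$, and $\aA\subset\aH$. Elements of $\aU$ and $\aU^-$ are contracted to $1$ by $\aA$, so those in $\aH_1$ have trivial image in $\aA\aH_1/\aH$.
\end{proof}

\subsection{Oblique elements}

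Fix $v\in S$ and extend its absolute value to $\overline{F_v}$. The semisimple part of $g\in\aG(F_v)$ is conjugate over $\overline{F_v}$ to an element $g'$ of a fixed maximal torus $\aT\supset\aA$. The map $\chi\mapsto\log|\chi(g')|$ is a vector $\nu(g)\in X_*(\aT)\otimes\mathbb R$, well defined up to the Weyl group. (This is the usual Jordan projection.) Its dominant representative is continuous in $g$, because its value on a dominant weight is the logarithm of the spectral radius of $g$ in the corresponding irreducible representation.

\begin{defn}
We call $g$ \emph{oblique} (at $v$) if $\nu(g)$ is not conjugate under the Weyl group to a real multiple of $\lambda$. The oblique elements form an open subset of $\aG(F_v)$.
\end{defn}

\begin{lem}\label{Detect}
A connected reductive $F_v$-subgroup $\aH\supset\aA$ has $F_v$-rank $\ge2$ if and only if $\aH(F_v)$ contains an oblique element.
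\end{lem}

\begin{proof}
A $2$-dimensional split torus has a cocharacter $\mu$ that is not conjugate to a multiple of $\lambda$, and $\mu(t)$ is oblique when $|t|\ne1$.

Conversely, let $g\in\aH(F_v)$. After passing to the semisimple part (in characteristic $0$) and to a positive power, which only rescales $\nu(g)$, we may assume that $g$ lies in an $F_v$-torus $\aT'\subset\aH$. The map $\chi\mapsto\log|\chi(g)|$ on $X^*(\aT')$ is Galois invariant, since $F_v$ is complete. So it is a real cocharacter of the maximal split subtorus of $\aT'$. If $\rank_{F_v}\aH=1$, that subtorus is conjugate into $\aA$, and $g$ is not oblique.
\end{proof}

\begin{cor}\label{Approx}
Let $X$ be a smooth $F$-rational variety, and let $\mathcal H\subset\aG\times X$ be a smooth subgroup scheme whose fibres $\aH_x$ are semisimple and contain $\aA$. Suppose that, for each $v\in S$, some $x\in X(F_v)$ satisfies $\rank_{F_v}\aH_x\ge2$. Then some $x\in X(F)$ satisfies this for all $v\in S$.
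\end{cor}

\begin{proof}
The set of suitable $x\in X(F_v)$ is the image of the open set of oblique elements of $\mathcal H(F_v)$, so it is open. Apply weak approximation.
\end{proof}

\begin{lem}\label{Witness}
For each $v\in S$ there are $x\in\aU(F_v)$ and $y\in\aU^-(F_v)$ such that $xy$ is oblique. More precisely, order the relative root system $\Phi_v$ of $\aG$ over $F_v$ so that $\lambda$ is dominant, and let $\theta$ be its highest root.
\begin{enumerate}
\item If $\lambda$ is not a multiple of $\theta^\vee$, we may take $x$ and $y$ in the root subgroups of $\pm\theta$. These lie in $\aU_{\pm2}$ if $\lie_2\ne0$.
\item Otherwise $\lambda=\theta^\vee$, and $\lie_2$ is the root space of $\theta$. If $\Phi_v$ is not of type $C_r$ or $BC_r$, we may take $y\in\aU_{-2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Psi$ be the system of nonmultipliable roots in $\Phi_v$. It is irreducible of rank $\ge2$, contains $\theta$, and is the root system of a split $F_v$-subgroup \cite[Thm.~7.2]{BT}. For $\beta\in\Psi$ of positive degree, take $x=x_\beta(1)$ and $y=x_{-\beta}(t)$ in the corresponding $\aSL_2$. Their product has trace $2+t$, so $\nu(xy)$ is a positive multiple of $\beta^\vee$ when $|t|$ is large. Taking $\beta=\theta$ proves (1), since $\lambda$ and $\theta^\vee$ are both dominant and $-\lambda$ is conjugate to $\lambda$.

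Now let $\lambda=c\theta^\vee$. Some root takes the value $1$ on $\theta^\vee$, so $c$ and $2c$ are both degrees of roots, and $c=1$. Only $\theta$ takes the value $2$ on $\theta^\vee$. Note that a cocharacter of length $\sqrt2\,\|\theta^\vee\|$ or $\sqrt3\,\|\theta^\vee\|$ is not conjugate to a multiple of $\lambda$, because the multiple would have to be rational.

If $\Psi=C_r$, so that $\theta=2\varepsilon_1$, we may therefore use $\beta=\varepsilon_1+\varepsilon_2$. Otherwise $\theta$ is the highest root of a subsystem $A_2$ of long roots. In the corresponding $\aSL_3$, take
$$x=\begin{bmatrix}1&1&0\\0&1&1\\0&0&1\end{bmatrix},\qquad y=\begin{bmatrix}1&0&0\\0&1&0\\t&0&1\end{bmatrix}.$$
The characteristic polynomial of $xy$ is $(X-1)^3-tX$. Hence $\nu(xy)/\log|t|$ tends to $\frac12(1,1,-2)$ as $|t|\to\infty$. The cocharacter $(1,1,-2)$ has length $\sqrt3\,\|\theta^\vee\|$, so $xy$ is oblique for large $|t|$.
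\end{proof}

\subsection{Generic pairs}

Let $\aY$ be $\aU\times\aU^-$ or $\aU\times\aU_{-2}$. It is an affine space over $F$, on which $\aM$ acts by conjugation. After right translation, the differential of the orbit map at $(x,y)$ is
$$\delta_{x,y}\colon\lie_0\to\Lie\aY,\qquad \xi\mapsto\bigl(\xi-\Ad(x)\xi,\ \xi-\Ad(y)\xi\bigr).$$

\begin{lem}\label{TorusLem}
Suppose that
\begin{itemize}
\item for each $v\in S$, some pair in $\aY(F_v)$ has oblique product,
\item $\aZ$ is a nontrivial $F_s$-torus in $\aM$, and
\item some $(x_0,y_0)\in\aY(\Fbar)$ is fixed by $\aZ$, and the image of $\delta_{x_0,y_0}$ contains every nonzero weight space of $\aZ$ in $\Lie\aY$.
\end{itemize}
Then $\aG$ is not minimal.
\end{lem}

\begin{proof}
The fixed subgroup $\aY^\aZ$ is smooth, and its Lie algebra is the zero weight space. So the action map $\aM\times\aY^\aZ\to\aY$ is smooth at $(1,(x_0,y_0))$. The image $Y^\circ$ of its smooth locus is open and dense. Every $F_s$-point of $Y^\circ$ lifts to an $F_s$-point, and is therefore fixed by an $\aM(F_s)$-conjugate of~$\aZ$.

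By weak approximation, choose $(x,y)\in\aY(F)$ in $Y^\circ$, with $xy$ oblique at every $v\in S$. Let $\aB$ be the Zariski closure of the stabilizer of $(x,y)$ in $\aM(F_s)$. It is a smooth $F$-subgroup that contains a conjugate of $\aZ$. By \cite[Thm.~18.2]{Borel}, it contains a nontrivial $F$-torus $\aZ'$. Then $\aC_\aG(\aZ')$ is a proper connected reductive $F$-subgroup containing $\aA$, $x$ and $y$. Its isotropic almost simple factor contains $\aA$ and $xy$ by Lemma~\ref{Factor}, so it is $S$-large by Lemma~\ref{Detect}.
\end{proof}

\section{Groups of relative type $A_1$}\label{TubeSect}

\begin{prop}\label{Tube}
If $\lie_2=0$, then $\aG$ has an $S$-large subgroup $\approx\res{K/F}\aSL_2$. So $\aG$ is not minimal.
\end{prop}

\begin{proof}
There are pairwise orthogonal long roots $\beta_1,\dots,\beta_r$ of degree $1$ with $\sum\beta_i^\vee=2\lambda$. They are listed here for each possible index.
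$$\begin{array}{lll}
\text{type}&\text{circled vertex}&\beta_1,\dots,\beta_r\\ \hline
A_{2r-1}&\alpha_r&\varepsilon_i-\varepsilon_{r+i}\\
B_\ell,\ D_\ell&\alpha_1&\varepsilon_1\pm\varepsilon_2\\
C_r&\alpha_r&2\varepsilon_i\\
D_{2r}&\alpha_{2r}&\varepsilon_{2i-1}+\varepsilon_{2i}\\
E_7&\alpha_7&\text{the highest roots of $E_7$ and of $D_6$, and $\alpha_7$}
\end{array}$$
Over $\Fbar$, the roots $\pm\beta_i$ generate a subgroup $\aH_0\supset\aA$ of type $A_1^r$. Let $V_i$ be the standard module of its $i$th factor. Put
$$x=\prod_i x_{\beta_i}(s_i),\qquad y=\prod_i x_{-\beta_i}(t_i),$$
where the products $s_it_i$ are distinct and nonzero.

\pcase{Step 1. The $\aM$-conjugates of such pairs contain a dense open subset of $\aU\times\aU^-$.}
Let $\gamma$ be a root of degree $1$ other than the $\beta_i$. Each $\langle\gamma,\beta_i^\vee\rangle$ is $0$ or $1$, since $\beta_i$ is long and $\gamma+\beta_i$ is not a root. These numbers add up to $2$, so exactly two are nonzero, say for $i$ and $j$. The root spaces of
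$$\gamma,\quad\gamma-\beta_i,\quad\gamma-\beta_j,\quad\gamma-\beta_i-\beta_j$$
span an $\aH_0$-module isomorphic to $V_i\otimes V_j$. In the standard basis, $\delta_{x,y}$ maps its part of degree $0$ to its part of degree $\pm1$ with determinant $\pm(s_it_i-s_jt_j)\ne0$. Every root of degree $\pm1$ outside $\aH_0$ occurs in one of these modules. So the action map
$$\aM\times(\aU\cap\aH_0)\times(\aU^-\cap\aH_0)\to\aU\times\aU^-$$
has surjective differential at $(1,x,y)$, and the claim follows.

\pcase{Step 2. The $\aA$-conjugates of $x$ and $y$ generate $\aH_0$.}
These conjugates are $x(s)=\prod x_{\beta_i}(ss_i)$ and $y(t)=\prod x_{-\beta_i}(tt_i)$, for $s,t\in\Fbar^*$. They generate a closed connected subgroup, which maps onto each of the $r$ simple groups $\mathrm{PGL}_2(\Fbar)$. If it did not map onto their product, then by Goursat's Lemma its image in some two factors would be the graph of an isomorphism. However, the relation
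$$x(s)\,y(t)\,x(s)=y(t)\,x(s)\,y(t)$$
holds in the $i$th factor exactly when $st\,s_it_i=-1$. As the $s_it_i$ are distinct, no such isomorphism exists.

\pcase{Step 3. Completion of the proof.}
By Lemma~\ref{Witness} and weak approximation, the open set of Step~1 contains an $F$-point $(x',y')$ with $x'y'$ oblique at every $v\in S$. Let $\aH$ be generated by the $\aA$-conjugates of $x'$ and $y'$. It is defined over $F$ \cite[Prop.~2.2]{Borel}, and by Step~2 it is $\aM(\Fbar)$-conjugate to $\aH_0$. Lemmas~\ref{Factor} and~\ref{Detect} show that $\aH$ is $S$-large. Being isotropic and almost simple of type $A_1^r$, it is $\approx\res{K/F}\aSL_2$. It is proper, because $\aG$ is absolutely almost simple of absolute rank $\ge2$.
\end{proof}

\section{Groups of classical type}\label{ClassicalSect}

This section treats case (b). For the description of these groups in all characteristics, see \cite[\S\S4, 5, 26]{KMRT}.

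\begin{assumps}\
\begin{itemize}
\item $D$ is a division algebra of degree $d$ over its centre $L$, where $L=F$ in types $C$ and $D$, and $L$ is separable quadratic over $F$ in type $A$.
\item $\sigma$ is an involution of $D$ whose fixed field in $L$ is $F$.
\item $V$ is a right $D$-space of dimension $n\ge3$, with a nondegenerate Hermitian form $h$. Thus $h(xa,yb)=\sigma(a)h(x,y)b$. Every $h(x,x)$ has the form $b+\sigma(b)$.
\item $\aG$ is the special unitary group of $V$.
\item $V=\Pi\perp V_0$, where $V_0$ is anisotropic and $\Pi$ is a hyperbolic plane with isotropic basis $e_\pm$ and $h(e_+,e_-)=1$. The torus $\aA$ acts by $t^{\pm1}$ on $e_\pm$ and trivially on $V_0$.
\item Some $w\in V_0$ has $h(w,w)=1$. In particular, $1=b_0+\sigma(b_0)$ for some $b_0\in D$.
\end{itemize}
\end{assumps}

To reach this normalization from an $\varepsilon$-Hermitian form, multiply it on the left by the inverse of a nonzero value $h(w,w)$, and conjugate $\sigma$ accordingly. In type $D$ and characteristic $2$, the form $h$ comes with a quadratic refinement (a quadratic pair), and the words ``isotropic'', ``hyperbolic'' and ``isometry'' refer to it. A decomposition that is orthogonal for $h$ is also orthogonal for the refinement.

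Over $F_s$, Morita equivalence turns $V$ into the \emph{natural module}, of dimension $nd$, on which $\aG$ acts as $\aSL$, $\aSp$ or $\aSO$. Write $D_v=D\otimes_FF_v$.

\begin{lem}\label{LocalCases}
For each $v\in S$, one of the following holds.
\begin{enumerate}
\item $L\otimes_FF_v$ is not a field, or $\aG$ has type $C$ and $D_v\cong M_2(F_v)$. If $n\ge4$, then $V_0\otimes_FF_v$ contains a hyperbolic plane (free of rank $2$ over $D_v$).
\item $D_v$ is a division algebra, $n\ge4$, and $V_0\otimes_FF_v$ contains a hyperbolic plane.
\item Every submodule $wD_v$ with $h(w,w)$ invertible is an orthogonal sum of two nonzero submodules, whose isomorphism classes as modules do not depend on~$w$. In types $C$ and $D$, both give even-dimensional subspaces of the natural module.
\end{enumerate}
\end{lem}

\begin{proof}
In the situation of (1), every nondegenerate free module of rank $2$ is hyperbolic. Otherwise $D_v=M_k(\Delta)$ with $\Delta$ a division algebra. If $k=1$, then $\rank_{F_v}\aG$ is the Witt index of $V\otimes_F F_v$, and (2) holds. If $k\ge2$, then $wD_v$ corresponds to a nondegenerate form of dimension $k$ over $\Delta$. If $\Delta=F_v$, then $k=d\ge4$, and we split off a nondegenerate plane. If $\Delta\ne F_v$, we split off a nondegenerate line; in types $C$ and $D$, the degree of $\Delta$ is even. This gives (3).
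\end{proof}

\subsection{Four or more variables}

\begin{prop}\label{Four}
If $\aG$ is minimal and $n\ge4$, then $n=4$, and either $\aG$ has type $A$ with $d=1$, or $\aG$ has type $C$ with $d=2$.
\end{prop}

\begin{proof}
Consider orthogonal pairs $w_1,w_2\in V_0$ such that the elements $h_i=h(w_i,w_i)$ are invertible, and put $c=h_1^{-1}h_2$. Over $F_s$, the $h_i$ become nondegenerate bilinear forms on a space of dimension $d$. They are arbitrary in type $A$, symmetric in type $D$ with $\chr F\ne2$, and alternating in the other cases. Let $m=d/2$ in the alternating case, and $m=d$ otherwise.

The element $c$ is a root of a polynomial of degree $m$ with coefficients in $F$, namely its Pfaffian or its reduced characteristic polynomial. Call the pair \emph{regular} if this polynomial is separable. Replacing $w_2$ by $w_2p$, for Zariski-generic $p$, makes any pair regular, because over $\Fbar$ this turns $h_2$ into a generic form of its kind. The regular pairs form a dense open subset $X$ of a vector bundle over an open subset of $V_0$. So $X$ is smooth and rational.

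For a regular pair, define a $D$-linear operator $\kappa$ on $V'=\Pi\perp w_1D\perp w_2D$ by
$$\kappa(w_i)=w_ic,\qquad\kappa(e_+)=e_+c,\qquad\kappa(e_-)=e_-\sigma(c).$$
It is self-adjoint, since $\sigma(c)h_i=h_ic$. Over $F_s$, its eigenspaces cut the natural module of $V'$ into $m$ pieces of dimension $4d/m$, which are mutually orthogonal in types $C$ and $D$. Let $\aH_{w_1,w_2}$ be the product of the groups $\aSL$, $\aSp$ or $\aSO$ of these pieces, acting trivially on $(V')^\perp$. These groups form a smooth family over $X$. Each contains $\aA$, which acts nontrivially on every simple factor. So those over $F$ are isotropic and almost simple.

We show that, for each $v\in S$, some member of the family has $F_v$-rank $\ge2$.

\pcase{Case 1. Assume $V_0\otimes_FF_v$ contains a hyperbolic plane.}
Let $f_\pm$ be an isotropic basis with $h(f_+,f_-)=1$. Choose a Zariski-generic $p$ among the elements $b+\sigma(b)$ of $D_v$. Then $p$ is invertible and semisimple, and $p^2$ has $m$ distinct eigenvalues. The decomposition of $D_v$ into the centralizer of $p$ and the subspace $[p,D_v]$ is $\sigma$-stable. So the component $b$ of $b_0$ in the centralizer satisfies $b+\sigma(b)=1$. Put
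$$w_1=f_++f_-b,\qquad w_2=\bigl(f_+-f_-\sigma(b)\bigr)p .$$
These are orthogonal, with $h_1=1$ and $h_2=c=-p^2$, so the pair is regular. Since
$$f_-=w_1-w_2p^{-1},\qquad f_+=w_1-f_-b,$$
and $b$ and $p$ commute with $c$, we have $\kappa(f_\pm)=f_\pm c$. Therefore the split torus acting by $t^{\pm1}$ on $f_\pm$ lies in $\aH_{w_1,w_2}$. Together with $\aA$, it gives rank $\ge2$.

\pcase{Case 2. Assume Lemma~\ref{LocalCases}(3) holds.}
Start with any orthogonal pair with invertible $h_i$. After changing the generator of $w_2D_v$, there is a single idempotent $e\ne0,1$ in $D_v$ such that
$$w_iD_v=w_ieD_v\perp w_i(1-e)D_v\qquad(i=1,2).$$
Thus $h_1$ and $h_2$ are simultaneously block diagonal. Replace $w_2$ by $w_2p$, with $p$ generic in the centralizer of $e$. Then the pair is regular, and the polynomial of $c$ is the product of two polynomials over $F_v$, one for each block. So the Galois group of $F_v$ is intransitive on the $m$ pieces, and $\aH_{w_1,w_2}$ has at least two isotropic factors over $F_v$.

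\medskip
By Corollary~\ref{Approx}, some $\aH_{w_1,w_2}$ is $S$-large. Minimality makes it equal to $\aG$, so $n=4$ and $m=1$. In type $D$ we have $m\ge2$, because $d\ge4$.
\end{proof}

\subsection{Centralizers of tori}

\begin{prop}\label{Three}
Suppose $\aG$ is minimal, and either $n=3$, or $n=4$ and $\aG$ has type $C$ with $d=2$. Then $\aG=\aSU_3(L,h)$.
\end{prop}

\begin{proof}
Choose an orthogonal basis $w_1$ (or $w_1,w_2$) of $V_0$ with $h(w_1,w_1)=1$. If $n=4$, then $\sigma$ is the canonical involution, so $a=h(w_2,w_2)$ lies in $F$.

Let $\aB$ be the identity component of the isometry group of $w_1D$. Its points are elements $u$ with $\sigma(u)u=1$. It acts on $V$ by isometries, with $u$ sending each basis vector $x\in\{e_\pm,w_i\}$ to $xu$. For a maximal torus $\aZ$ of $\aB$, let $\aH_\aZ$ be the derived group of the centralizer of $\aZ$ in $\aG$.

The weights of $\aZ$ on the natural module and its dual are $\pm\chi_1,\dots,\pm\chi_k$, where $k=d$ in type $A$ and $k=d/2$ otherwise. Each weight of the natural module has multiplicity $n$. So, over $F_s$, the group $\aH_\aZ$ is a product of $k$ copies of $\aSL_n$, indexed by the pairs $\pm\chi_i$. It contains $\aA$, which has degrees $(1,0,\dots,0,-1)$ on each copy. The $\aH_\aZ$ form a smooth family over the variety of maximal tori of $\aB$, which is smooth and rational \cite[Exp.~XIV, Thm.~6.1]{SGA3}.

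Let $v\in S$. Suppose $\aZ$ is an $F_v$-torus, and the Galois group of $F_v$ is intransitive on $\{\pm\chi_i\}$. Then $\aH_\aZ$ either has two isotropic factors, or is the Weil restriction of an inner form of $\aSL_n$ with both end vertices circled. Either way its rank is $\ge2$. In Lemma~\ref{LocalCases}(1), such a torus exists: any torus will do if $L$ splits, and we take a split torus if $\aB\cong\aSL_2$. In \ref{LocalCases}(3), take a product of maximal tori of the isometry groups of the two summands.

In \ref{LocalCases}(2), we have $n=4$ and $-a=\Nrd p$ for some $p\in D_v$. After multiplying $p$ by a generic element of norm $1$, the field $E=F_v[p]$ is separable quadratic. Let $\aZ$ be its norm-one torus. Then $\aH_\aZ$ is the special unitary group over $E$ of the hyperbolic form $\langle1,-1,1,a\rangle$, so it has rank $2$.

By Lemma~\ref{Factor} and Corollary~\ref{Approx}, some $\aH_\aZ$ is $S$-large, and hence equals $\aG$. So $\aG$ has type $A$, with $d=k=1$ and $n=3$.
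\end{proof}

\subsection{The group $\aSU_4$}

\begin{prop}\label{SU4Odd}
If $\chr F\ne2$ and $\aG=\aSU_4(L,h)$, then $\aG$ is not minimal.
\end{prop}

\begin{proof}
For an orthogonal basis $w_1,w_2$ of $V_0$, the form $h$ is symmetric and $F$-valued on the $F$-span of $e_\pm,w_1,w_2$. This gives a smooth family of subgroups $\aSO_4\supset\aA$, over the variety $X$ of Proposition~\ref{Four}. The torus $\aA$ acts nontrivially on both simple factors. By Lemma~\ref{LocalCases}, $V_0$ is hyperbolic over each $F_v$, so it has an orthogonal basis with $h_2=-h_1$. The corresponding $\aSO_4$ is split. Apply Lemma~\ref{Factor} and Corollary~\ref{Approx}.
\end{proof}

\section{Groups of type $D_4$}\label{D4Sect}

Assume that $\aG$ is simply connected of type $D_4$, with the central vertex circled. Then
$$[\aM,\aM]=\res{C/F}\aSL_1(Q),$$
where $C$ is a cubic \'etale $F$-algebra and $Q$ is a quaternion algebra over $C$. Over $F_s$, we have $Q=\prod_{k=1}^3\End V_k$ and $\lie_1=V_1\otimes V_2\otimes V_3$. The map $j\mapsto j_1\otimes j_2\otimes j_3$ extends the action of $[\aM,\aM]$ and is Galois equivariant. So it defines a multiplicative map $\cN\colon Q\to\End\lie_1$ over $F$, and $\Cor_{C/F}Q\cong\End\lie_1$ is split.

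Maximal $F$-tori of $\aM$ correspond to quadratic \'etale $C$-subalgebras $P\subset Q$. A root of degree $1$ amounts to choosing one of the two eigenlines of $P$ in each $V_k$. Thus these roots are the vertices of a cube. Two of them are orthogonal exactly when they differ in two coordinates, so the sets of four orthogonal roots are the two inscribed tetrahedra.

\begin{defn}
We say $P$ is \emph{even} if the Galois group preserves each tetrahedron.
\end{defn}

If $P$ is even, then a tetrahedron and its negative generate an $F$-subgroup $\aH_P$ of type $A_1^4$. It is isotropic and almost simple by Lemma~\ref{Factor}. Its $F_v$-rank is the number of orbits of the Galois group of $F_v$ on the tetrahedron. This number depends only on the $(C\otimes_FF_v)$-algebra $P\otimes_FF_v$. Below, a subscript $v$ on $C$ or $Q$ denotes extension of scalars to $F_v$.

\begin{lem}\label{LocalP}
For each $v\in S$, there is an even subalgebra $P_v\subset Q_v$ such that the Galois group of $F_v$ is intransitive on the tetrahedra's four vertices.
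\end{lem}

\begin{proof}
Since $\rank_{F_v}\aG\ge2$, some simple factor of $Q_v$ is split. If $C_v$ is a field, take $P_v=C_v\times C_v$; then a vertex is fixed.

Otherwise, write $C_v=F_v\times C'$ and $Q_v=Q_1\times Q'$, so that $[Q_1]=[\Cor Q']$. We may assume $Q_1$ is split: this is automatic if $C'$ is a field, and otherwise we renumber the factors. Then $\Cor Q'$ is split, so $Q'=Q''\otimes_{F_v}C'$ by Albert's theorem \cite[Thm.~3.1, Prop.~2.22]{KMRT}. Take
$$P_v=(F_v\times F_v)\times(P''\otimes_{F_v}C'),$$
with $P''\subset Q''$ quadratic \'etale. The Galois group fixes the first coordinate of each vertex. On the other two, it acts by transposing them and by changing both at once.
\end{proof}

\begin{defn}\label{PhiDefn}
Suppose $\chr F=2$. On the $11$-dimensional $F$-space of pairs $(x,t)\in Q\times F$ such that $s=\Trd x$ lies in $F$, consider the quadratic form
$$\varphi(x,t)=\Tr_{C/F}(\Nrd x)+t^2+ts .$$
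Over $F_s$, write $x_k=\left[\begin{smallmatrix}p_k&q_k\\r_k&s+p_k\end{smallmatrix}\right]$ and $\tau=t+p_1+p_2+p_3$. Then
$$\varphi=q_1r_1+q_2r_2+q_3r_3+\tau(\tau+s).$$
So the radical of the polar form has dimension $3$, and $\varphi$ and $s$ vanish on it. We let $\varphi_\aG$ be the nonsingular $8$-dimensional form induced on the quotient.
\end{defn}

\begin{prop}\label{D4Prop}
If $\chr F\ne2$, or if $\chr F=2$ and $\varphi_\aG$ is isotropic, then $\aG$ is not minimal. If $\chr F=2$ and $Q$ has an even subalgebra, then $\varphi_\aG$ is isotropic.
\end{prop}

\begin{proof}
For the first assertion, it suffices to find an even $P$ with $P\otimes_FF_v\cong P_v$ for all $v\in S$. Then $\aH_P$ is $S$-large.

\pcase{Case 1. Assume $\chr F=2$.}
Every $P$ has the form $C[x]$ with $\Trd x=1$, and every such $x$ generates a quadratic \'etale algebra. The eigenvalues of $x$ on $V_k$ are $\xi_k$ and $\xi_k+1$. The sum of the three eigenvalues chosen at a vertex is a root of $t^2+t=\Tr_{C/F}(\Nrd x)$, and the two tetrahedra give the two roots. So $C[x]$ is even exactly when $(x,t)$ lies on the variety
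$$X=\{\varphi=0,\ s=1\}$$
for some $t\in F$. This proves the second assertion.

Now $X$ is the product of affine $3$-space with an open subset of the smooth projective quadric $\varphi_\aG=0$. If $\varphi_\aG$ is isotropic, then $X$ is rational, so we can approximate points of $X(F_v)$ that give the $P_v$. The isomorphism class of $C_v[x]$ is locally constant in $x$, because $\{z^2+z\}$ is open in $C_v$.

\pcase{Case 2. Assume $\chr F\ne2$.}
Here $P=C[j]$ for an invertible pure quaternion $j$. The operator $\cN(j)$ acts on the two tetrahedra by the two square roots of $N_{C/F}(j^2)$. So $P$ is even exactly when $N_{C/F}(j^2)$ is a square. We construct a family of such $j$, parametrized by an open subset of an affine space.

Let $\omega\colon\lie_1\times\lie_1\to\lie_2\cong F$ be the bracket. It is the tensor product of nonzero alternating forms on the $V_k$. For $e\in\lie_1$, define a pure quaternion $i=i(e)$ by
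$$\Tr_{C/F}\Trd(i\xi)=\omega([\xi,e],e)\qquad\text{for all pure }\xi\in Q .$$
Call $e$ \emph{generic} if, over $\Fbar$, it can be written as $u+u'$, where
$$u=u_1\otimes u_2\otimes u_3,\qquad u'=u_1'\otimes u_2'\otimes u_3',$$
and each $\{u_k,u_k'\}$ is a basis of $V_k$. These tensors form the open orbit of $\prod\mathbf{GL}(V_k)$. Put $\Delta=\omega(u,u')\ne0$. If $\xi\in\mathfrak{sl}(V_k)$ has diagonal entries $p,-p$ in this basis, then $\omega([\xi,e],e)=2p\Delta$. Therefore
$$iu_k=\Delta u_k,\qquad iu_k'=-\Delta u_k'\qquad(k=1,2,3).$$
In particular, $a=i^2=\Delta^2$ lies in $F^*$.

Given a generic $e$ and a pure quaternion $j_0$, let $j=j_0-ij_0i^{-1}$, and assume $j$ is invertible. It anticommutes with $i$, so $\cN(j)$ interchanges the lines through $u$ and $u'$. Their span has the basis $e$ and $a^{-1}\cN(i)e=\Delta(u-u')$. So
$$\cN(j)e=se+t\,a^{-1}\cN(i)e,$$
where $s$ and $t$ are regular functions of $(e,j_0)$, defined over $F$. Then $\cN(j)u'=(s+t\Delta)u$ and $\cN(j)u=(s-t\Delta)u'$, which gives $N_{C/F}(j^2)=s^2-at^2$. Define
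$$j'=(s+ti)j .$$
This is pure, and $(j')^2=N_{C/F}(j^2)\,j^2$. Its norm is $N_{C/F}(j^2)^4$, so $C[j']$ is even.

It remains to see that each $P_v=C_v[j_v]$ occurs in this family. Let $y\in F_v$ be an eigenvalue of $\cN(j_v)$. Its eigenspace is spanned by a tetrahedron. Choose an $F_v$-rational $e$ in it with all four coordinates nonzero. After labelling and rescaling the eigenvectors $z_k^\pm$ of $j_v$ over $\overline{F_v}$, we have
$$e=\tfrac12\bigotimes_k(z_k^++z_k^-)+\tfrac12\bigotimes_k(z_k^+-z_k^-).$$
So $e$ is generic. Since $j_v$ interchanges the lines through $z_k^+\pm z_k^-$, it anticommutes with $i(e)$. Taking $j_0=j_v/2$ gives $j=j_v$, $s=y$, $t=0$, and $j'=yj_v$.

Now approximate these pairs $(e,j_0)$ by a pair over $F$. Then $(j')^2/j_v^2$ is a square in $C_v$ for every $v\in S$, so $C_v[j']\cong P_v$.
\end{proof}

\section{The remaining groups}\label{ExceptSect}

\begin{prop}\label{Contact}
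In case \textup{(c)}, if $\aG$ is not of type $D_4$, then $\aG$ is not minimal.
\end{prop}

\begin{proof}
We use Lemma~\ref{TorusLem} with $\aY=\aU\times\aU^-$. Its first hypothesis is Lemma~\ref{Witness}. All roots are conjugate, so over $F_s$ there is a proper Levi subgroup whose derived group $\aH_0$ has type $D_4$ and contains the highest root. Let $\aZ$ be its central torus. We number the roots of $\aH_0$ so that $\lambda=(\varepsilon_1+\varepsilon_2)^\vee$.

A root outside $\aH_0$ takes only the values $0,\pm1$ on the coroots of $\aH_0$. So its weight for $\aH_0$ is zero or minuscule. The four orbits of such weights lie in different cosets of the root lattice. Hence, in any characteristic, each nonzero weight space of $\aZ$ in $\Lie\aG$ is a direct sum of trivial modules and of the three $8$-dimensional modules of $\aH_0$.

The trivial summands have degree $0$. An $8$-dimensional summand has parts of dimension $2,4,2$ in degrees $1,0,-1$. We need $x\in\aU\cap\aH_0$ and $y\in\aU^-\cap\aH_0$ such that, in each of the three modules, $(1-x,1-y)$ maps the part of degree $0$ onto the sum of the other two parts. For each module this is a Zariski-open condition, and triality permutes the three conditions. So it suffices to satisfy it in the vector representation. There,
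$$x=x_{\varepsilon_1-\varepsilon_3}(1)\,x_{\varepsilon_2-\varepsilon_4}(1),\qquad y=x_{\varepsilon_3-\varepsilon_1}(1)\,x_{\varepsilon_4-\varepsilon_2}(1)$$
give a map that sends the weight lines $\varepsilon_3,\varepsilon_4,-\varepsilon_3,-\varepsilon_4$ onto the weight lines $\varepsilon_1,\varepsilon_2,-\varepsilon_1,-\varepsilon_2$.
\end{proof}

\begin{prop}\label{LastFour}
In case \textup{(d)}, $\aG$ is not minimal.
\end{prop}

\begin{proof}
Consider the indices of type $F_4$, $E_6$, $E_7$, $E_8$ and relative rank $\ge2$ in \cite[Table~II]{Tits}. In all of them except ${}^1\!E_{6,2}^{28}$, the vertex that is joined to the lowest root in the extended diagram is circled, so the highest relative root has multiplicity~$1$. Since $\dim\lie_2>1$, alternative (2) of Lemma~\ref{Witness} can hold only if the index over $F_v$ is ${}^1\!E_{6,2}^{28}$. In that case $\Phi_v=A_2$.

\pcase{Case 1. Assume $\aG$ is not of type $E_6$.}
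The roots of even degree define a proper reductive $F$-subgroup that contains $\aM$ and $\aU_{\pm2}$. By Lemma~\ref{Witness}(1), its isotropic almost simple factor has an oblique element at each $v\in S$. So this factor is $S$-large.

\pcase{Case 2. Assume the index is ${}^2\!E_{6,1}^{29}$.}
By the first paragraph, $\aY=\aU\times\aU_{-2}$ satisfies the first hypothesis of Lemma~\ref{TorusLem}. The circled roots are $\alpha_1$ and $\alpha_6$. Take $\aG$ simply connected, and let $\aZ$ be the image of $\alpha_2^\vee$. The derived group of its centralizer is $\aSL_6$, with simple roots
$$\alpha_3,\quad\alpha_1,\quad\alpha_2+\alpha_3+2\alpha_4+\alpha_5,\quad\alpha_6,\quad\alpha_5,$$
of degrees $0,1,0,1,0$. So its natural module is $W_1\oplus W_0\oplus W_{-1}$, where $W_i$ has degree $i$ and is a copy of a fixed plane $W$. Fix an area form $\omega$ on $W$.

The weights $\pm2$ of $\aZ$ occur only in $\lie_0$. Each of the weight spaces for $\pm1$ is the third exterior power of the natural module. Its part of degree $0$ is $W_1\otimes W_0\otimes W_{-1}$, of dimension $8$. Its parts of degree $1$, $2$ and $-2$ have total dimension $4+2+2=8$. So it suffices to find $x,y\in\aSL_6$, with $(x,y)\in\aY$, that fix no nonzero $\xi\in W_1\otimes W_0\otimes W_{-1}$. Take
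$$x=\begin{bmatrix}1&1&z\\0&1&1\\0&0&1\end{bmatrix},\qquad y=\begin{bmatrix}1&0&0\\0&1&0\\z'&0&1\end{bmatrix},\qquad z,z'\in\End W,$$
and suppose both fix $\xi=\sum a\otimes b\otimes c$.

The component of $x\xi$ in degree $1$ vanishes, so $\sum\omega(a,b)c=\sum\omega(b,c)a=0$. That is, $\xi$ is a symmetric tensor. The components of $x\xi$ in degree $2$ and of $y\xi$ in degree $-2$ now give
$$\sum\omega(a,zc)\,b=0,\qquad\sum\omega(z'a,c)\,b=0.$$
Choose $z$ and $z'$ so that $\omega(a,zc)=a_1c_1$ and $\omega(z'a,c)=a_2c_2$ in coordinates. Then $\xi_{1k1}=\xi_{2k2}=0$ for $k=1,2$. By symmetry, $\xi=0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{MainThm}]
By Lemma~\ref{Reduce}, applied before passing to the field $K$ and the set $S'$, we may work under Assumptions~\ref{Standing}. The same lemma shows that $K\otimes_FF_v$ is a field for some $v\in S$. Propositions~\ref{Tube} and~\ref{LastFour} exclude (a) and (d). In case (b), Propositions~\ref{Four}, \ref{Three} and~\ref{SU4Odd} give (iv) or (v). In case (c), Propositions~\ref{Contact} and~\ref{D4Prop} give (vi).

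Suppose $F$ is global. Weak approximation, using one place outside $S$, provides a separable quadratic field extension that splits at all $v\in S$. This excludes (ii). A global function field is a $C_2$-field, so every quadratic form of dimension $8$ over it is isotropic. This excludes (vi).
\end{proof}

\section{Minimal groups in characteristic two}\label{Char2Sect}

We keep Assumptions~\ref{Standing}. Any isotropic subgroup of $\aG$ has $F$-rank $1$, and after conjugation it contains $\aA$. The next lemma holds in every characteristic.

\begin{lem}\label{Weights}
Suppose $\dim\lie_2\le1$, and $\aH\supset\aA$ is an $F$-subgroup $\approx\res{K/F}\aSL_2$ with $k=[K:F]\ge2$. Let $\beta_1,\dots,\beta_k$ be its positive roots with respect to $\aC_\aH(\aA)$. Then each $\beta_i$ has degree $1$.

If the part of highest degree $t$ in a representation of $\aH$ is a line, then its weight is $\frac12\sum m_i\beta_i$, where the $m_i$ are nonnegative integers with sum $2t$. If the representation is defined over $F$, then the $m_i$ are equal, so $k$ divides $2t$.
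\end{lem}

\begin{proof}
The Galois group is transitive on the $\beta_i$, so they have the same degree. This degree is not $2$, because $\dim\lie_2<k$. The line is fixed by the positive root groups of $\aH$, so its weight is dominant. If the line is defined over $F$, its weight is Galois invariant.
\end{proof}

\subsection{Unitary groups}

\begin{prop}\label{SU4Min}
Let $\chr F=2$, and let $\aG=\aSU_4(L,h)$ be $S$-large, with $h$ of Witt index $1$. Then $\aG$ is minimal if and only if $L\otimes_FF_v$ is a field for some $v\in S$.
\end{prop}

\begin{proof}
If $L$ splits at all $v\in S$, then the subgroup $\aSU_3$ is $S$-large. Suppose instead that $L\otimes_FF_v$ is a field, and that $\aG$ has a proper minimal subgroup $\aH\supset\aA$. By Theorem~\ref{MainThm}, $\aH\approx\aSU_3$ or $\aH\approx\res{K/F}\aSL_2$ with $K\ne F$.

Over $F_v$, the relative root system of $\aG$ is $C_2$. In the first case $\aH$ splits over $F_v$, so its Weyl group, of order $6$, embeds in a group of order $8$. This is impossible.

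In the second case, write $V=L^4=Le_+\oplus V_0\oplus Le_-$, with summands of degree $1,0,-1$. By Lemma~\ref{Weights}, the weight of $e_+$ is $\mu=\frac12\sum m_i\beta_i$ with $\sum m_i=2$. Since $-1$ lies in the Weyl group of $\aH$, the weight of $e_-$ is $-\mu$. So the weight of $\lie_2$ is $2\mu$. As $\lie_2$ is defined over $F$, the $m_i$ are equal. Hence $k=2$ and $m_1=m_2=1$. Over $\Fbar$, therefore, $V$ is the tensor product of the standard modules of the two factors of $\aH$.

In particular, $V$ is absolutely irreducible, and $\aH$ preserves a nondegenerate $L$-bilinear form $\omega$ on it, unique up to a scalar. On the tensor product, viewed as $2\times2$ matrices, $\omega(x,x)=2\det x=0$. This is where the characteristic enters.

Define a semilinear bijection $J$ of $V$ by $h(Jx,y)=\omega(x,y)$. It commutes with the Zariski-dense subgroup $\aH(F)$. So $J^2$ is a scalar, and $J$ preserves the weight spaces $Le_+$ and $V_0$ of $\aA$. Rescale $\omega$ so that $Je_+=e_+$. Then $J^2=1$, and by Galois descent $J$ fixes a nonzero $w\in V_0$. Now
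$$h(w,w)=h(Jw,w)=\omega(w,w)=0,$$
although $V_0$ is anisotropic. This is a contradiction.
\end{proof}

\begin{cor}\label{SU4Exists}
Theorem~\ref{ConverseThm}\textup{(1)} holds.
\end{cor}

\begin{proof}
Choose a separable quadratic extension $L$ of $F$ that does not split at some $v\in S$, and a place $u\notin S$ at which it also does not split. Choose $b\in F^*$ that is a local norm from $L$ at every place of $S$, but not at $u$. The form $\langle1,-1,1,-b\rangle$ has Witt index $1$ over $F$, and is hyperbolic at all places of $S$. Apply Proposition~\ref{SU4Min}.
\end{proof}

\subsection{Trialitarian groups}

\begin{prop}\label{D4Min}
Let $\chr F=2$, and let $\aG$ be as in \S\ref{D4Sect}. Suppose $C$ is a field, $\varphi_\aG$ is anisotropic, and $Q_v$ is not split for some $v\in S$. Then $\aG$ is minimal.
\end{prop}

\begin{proof}
Suppose $\aH\supset\aA$ is a proper minimal subgroup. The root system $D_4$ has no subsystem $A_2\times A_2$. So Theorem~\ref{MainThm} leaves the possibilities $\aSU_3$, $\aSU_4$, and $\res{K/F}\aSL_2$ with $k=[K:F]\ge2$. In the last case, Lemma~\ref{Weights} applied to $\Lie\aG$ shows that $k$ divides $4$. If $k=4$, then the positive roots of $\aH$ form a Galois-stable tetrahedron. So $Q$ has an even subalgebra, contrary to Proposition~\ref{D4Prop}.

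In each remaining case, $\aC_\aH(\aA)$ is the almost direct product of $\aA$, an anisotropic $1$-dimensional torus, and (for $\aSU_4$) an anisotropic group of type $A_1$. Since $\rank_{F_v}\aH\ge2$, one of these anisotropic groups, say $\aB$, becomes isotropic over $F_v$.

The torus $\aM/[\aM,\aM]$ is split, so $\aB\subset\res{C/F}\aSL_1(Q)$. Because $C$ is a field, $\aB$ projects nontrivially to all three simple factors over $F_s$. The same is then true of an $F_v$-split torus of $\aB$, because $\aB$ has absolute rank $1$. So every simple factor of $Q_v$ is split, which is a contradiction.
\end{proof}

\begin{eg}\label{D4Eg}
Let
\begin{itemize}
\item $C=\FF_8(a,b_1,b_2)$ be a rational function field, and $b_3=(b_1b_2)^{-1}$,
\item $F$ be the fixed field of the automorphism of order $3$ that acts by Frobenius on $\FF_8$, fixes $a$, and permutes $b_1,b_2,b_3$ cyclically,
\item $Q=[a,b_1)_C$, with generators satisfying $i^2+i=a$, $j^2=b_1$, $ji=(i+1)j$, and
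\item $v$ be the restriction to $F$ of the $(b_1-1)$-adic valuation of $C$, and $S=\{v\}$.
\end{itemize}
By the projection formula, $[\Cor_{C/F}Q]=[a,b_1b_2b_3)=0$. It follows that $(C,Q)$ comes from a group $\aG$. Indeed, in the quasisplit adjoint group attached to $C$, the Levi subgroup obtained by removing the central vertex is a central extension of $\res{C/F}\mathbf{PGL}_2$ by $\mathbb G_m$. This $\mathbb G_m$ acts on $\lie_1$ with weight $1$. So the obstruction to lifting the class of $Q$ to the Levi subgroup is $[\Cor Q]$, and we twist by a lift.

The three conjugates of the valuation are distinct. So $v$ splits completely in $C$, and
$$F_v=\FF_8(a,b_2)(\!(b_1-1)\!),\qquad Q_v=\prod_k[a,b_k)_{F_v}.$$
The first factor is split, because a principal unit is a norm from an unramified extension. The second is a division algebra, because it is one over the residue field. Hence $\rank_F\aG=1$, the group $\aG$ is $S$-large, and $Q_v$ is not split.

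Finally, extend scalars from $F$ to $C$. Write $x_k=p_k+si+z_kj$ in $[a,b_k)$, with $z_k\in C[i]$, and let $N$ be the norm form of $C[i]$. Then
$$\varphi=N(\tau+si)+b_1N(z_1)+b_2N(z_2)+b_3N(z_3).$$
So $\varphi_\aG$ becomes $\langle1,b_1,b_2,b_1b_2\rangle\otimes N$. This is anisotropic: $N$ is anisotropic over $\FF_8(a)$, and the exponents of the four monomials are distinct modulo $2$. By Proposition~\ref{D4Min}, $\aG$ is minimal.
\end{eg}

\begin{rem}
The group of Example~\ref{D4Eg} has no subgroup $\approx\res{K/F}\aSL_2$ with $[K:F]=4$. So the assumption $\chr F\ne2$ in \cite[Thm.~6.1]{CLM} is necessary.
\end{rem}

\end{document}
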